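\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ACA}{$\mathbf{ACA_0}$}
\newcommand{\ACAp}{$\mathbf{ACA_0^+}$}
\newcommand{\ATR}{$\mathbf{ATR_0}$}
\newcommand{\TLPP}{$\mathbf{TLPP}$}
\newcommand{\LPPf}{$\mathbf{\Sigma_{<\omega}\mbox{-}LPP}$}
\newcommand{\Sigmati}{$\mathbf{\Sigma^1_1\mbox{-}TI_0}$}
\newcommand{\Piti}[1]{$\mathbf{\Pi^1_{#1}\mbox{-}TI_0}$}

\title{Hindman's Theorem: Borel Semigroups in Second Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Towsner proved in \Sigmati{} that a countably generated idempotent filter can be extended to one which decides a given set. We prove this for all Borel idempotent filters, and show that the resulting theorem is equivalent to the transfinite leftmost path principle. For $F_\sigma$ filters \ACAp{} is enough, while the theorem for one explicit $F_{\sigma\delta}$ filter already implies \ATR.
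\end{abstract}

\section{Introduction}
The Galvin--Glazer proof of Hindman's Theorem \cite{hindman74} rests on the theorem of Ellis \cite{ellis69} that every non-empty closed subsemigroup of $\beta\N$ contains an idempotent. Much of its usefulness comes from the freedom to choose the subsemigroup. Suitable choices give idempotents whose members all have positive upper density, or all have a divergent sum of reciprocals.

Towsner \cite{towsner11}, building on work of Hirst \cite{hirst04}, carried this argument into second order arithmetic. He codes a closed subsemigroup by a countable sequence of sets, and shows in \Sigmati{} that any such code can be extended to decide a given set, with transfinite induction taking the place of Zorn's Lemma. His theorem can also be derived from the Iterated Hindman's Theorem, which Blass, Hirst and Simpson \cite{blass87} proved in \ACAp. Refinement arguments of that kind underlie the conservation theorems for idempotent ultrafilters of Kreuzer \cite{kreuzer15} and of Montalb\'an and Shore \cite{montalban18}.

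These arguments start from a countably generated filter. The filters behind the two examples above are not countably generated, but they are Borel, and so second order arithmetic can still refer to them.

Here we prove the extension theorem for all Borel filters and determine its strength. It is equivalent to the transfinite leftmost path principle of \cite{towsner13}, and in particular it does not follow from any amount of transfinite induction. For $F_\sigma$ filters, which include the countably generated ones, we give a proof in \ACAp, and we show that this bound fails for $F_{\sigma\delta}$ filters. The closest precedent for the equivalence is the theorem of Fern\'andez-Duque, Shafer, Towsner and Yokoyama \cite{fsty23} that Caristi's fixed point theorem for Borel functions has the same strength.

We do not prove a reversal for countably generated or $F_\sigma$ filters beyond the implication to \ACA{} which follows from \cite{blass87}; see \cite{liu26} for recent work on Hindman's Theorem itself. Our reference for reverse mathematics is \cite{simpson09}.

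\section{General Definitions}
We keep the notion of semigroup from \cite{towsner11}, but drop the requirement that it be generated by a sequence.

\begin{definition}
\begin{itemize}
\item For $X\subseteq\N$, $X-n:=\{m\mid m+n\in X\}$.
\item A \emph{filter} is a family $U$ of subsets of $\N$ which is closed under supersets and finite intersections, and contains every cofinite set and no finite set. A set $X$ is \emph{$U$-positive} if $X^c\notin U$.
\item A filter $U$ is a \emph{semigroup} if $X\in U$ implies $\{n\mid X-n\in U\}\in U$.
\item $U$ \emph{decides} $A$ if $A\in U$ or $A^c\in U$.
\item If $W=\{W_i\mid i\in\N\}$ is a sequence of sets, $U[W]$ is the family of those $X$ such that $X\cup(\bigcap_{i\in F}W_i)^c\in U$ for some finite $F$.
\end{itemize}
\end{definition}

Semigroups are also known as almost translation invariant or idempotent filters \cite{papazyan89,dinasso18}. The ultrafilters extending one form a closed subsemigroup of $\beta\N$. Up to the addition of cofinite sets, the semigroups of \cite{towsner11} are those of the form $U[W]$ with $U$ the cofinite filter.

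\begin{definition}
A relation or operator on sets is \emph{arithmetical} if it is defined by an arithmetical formula with parameters. A family of sets is $F_\sigma$ if it is defined by a $\Sigma^0_2$ formula with parameters. In \ATR, a relation or operator is \emph{Borel} if, for some fixed parameter $P$ and well-ordering $\alpha$, its value at $X$ is defined arithmetically from the iterated jump $(X\oplus P)^{(\alpha)}$.
\end{definition}

Over \ATR{} this agrees with the definition by Borel codes. Borel relations are closed under number quantifiers and substitution of Borel operators, and \ATR{} proves comprehension and induction for them. Accordingly we adopt a convention: \emph{a lemma marked \ACA{} concerns arithmetical families and operators, and the same proof establishes it in \ATR{} for Borel ones}. If $U$ is $F_\sigma$, arithmetical or Borel, then so is $U[W]$, uniformly in $W$.

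\begin{definition}
The \emph{leftmost path principle for an operator $\Phi$} says that every ill-founded tree $T\subseteq\N^{<\N}$ has a path $\Lambda$ such that no path through $T$ computable from $\Phi(\Lambda)$ lies to the left of $\Lambda$. \TLPP{} is this principle for all Borel $\Phi$, and \LPPf{} is the scheme asserting it for arithmetical $\Phi$.
\end{definition}

In \cite{towsner13} these principles are stated using the jumps of $T\oplus\Lambda$. The two forms are equivalent, since a parameter can be coded into $T$ by interleaving each path with its characteristic function.

Our main result is the following.

\begin{theorem}[\ATR]\label{main}
The following are equivalent:
\begin{enumerate}
\item \TLPP.
\item For every Borel semigroup $U$ and every sequence $\{A_i\}$ there is a sequence $W$ such that $U[W]$ is a semigroup deciding every $A_i$.
\item For every Borel semigroup $U$ and every set $A$ there is a Borel semigroup $V\supseteq U$ deciding $A$.
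\end{enumerate}
Moreover, over \ACA, the scheme asserting (2) for arithmetical $U$, and its restriction to a single set $A$, are each equivalent to \LPPf.
\end{theorem}

For each $n$, the scheme \LPPf{} proves that there is a coded $\omega$-model of \Piti{n} \cite{suzuki24}. By the second incompleteness theorem, the arithmetical case of the extension theorem is therefore unprovable in \Sigmati, and the Borel case is unprovable in \Piti{\infty}.

Much less is needed at the bottom of the hierarchy.

\begin{theorem}[\ACAp]\label{fsigma}
For every $F_\sigma$ semigroup $U$ and every sequence $\{A_i\}$ there is a sequence $W$ such that $U[W]$ is a semigroup deciding every $A_i$.
\end{theorem}

This applies, for example, to the filter of sets whose complements have a convergent sum of reciprocals. To see that it does not extend to $F_{\sigma\delta}$ semigroups, let
\[U_*:=\{X\mid \text{for every }m,\ \{t\mid m+2^t\in X\}\text{ has density }1\}.\]
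This is a filter with a parameter-free $\Pi^0_3$ definition. It is a semigroup because $X\in U_*$ implies $X-n\in U_*$ for every $n$.

\begin{theorem}[\ACA]\label{atr}
Suppose that for every set $A$ there is a sequence $W$ such that $U_*[W]$ is a semigroup deciding $A$. Then \ATR{} holds.
\end{theorem}

We prove the upper bounds in Sections \ref{sec:fsigma} and \ref{sec:borel}, and the reversals in Sections \ref{sec:atr} and \ref{sec:lpp}.

\section{Limit Sets}
Ellis's proof shrinks a closed semigroup in two ways: by passing to a left ideal, and by passing to a stabilizer. We perform these steps on points of Cantor space instead of on ultrafilters, as in the dynamical proofs of Hindman's Theorem \cite{furstenberg78,blass87}. First we note that the semigroup property only has to be checked on generators.

\begin{lemma}[\ACA]\label{generators}
If $U$ is a semigroup, then $U[W]$ is a semigroup if and only if $\emptyset\notin U[W]$ and $\{n\mid W_i-n\in U[W]\}\in U[W]$ for every $i$. In particular this property of $W$ is arithmetical.
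\end{lemma}
\begin{proof}
If $\emptyset\notin U[W]$ then $U[W]$ is a filter. The sets $X$ with $\{n\mid X-n\in U[W]\}\in U[W]$ are closed under supersets and finite intersections, and they include the members of $U$. If they include each $W_i$, they include all of $U[W]$.
\end{proof}

Below, $K$ is a copy of Cantor space, and $O$ ranges over its clopen subsets. Closed sets are coded by binary trees. Emptiness of a closed set is then an arithmetical property of its code, and the leftmost point of a non-empty closed set is arithmetical in the code.

\begin{definition}
Let $V$ be a semigroup. An \emph{action} for $V$ is a sequence of continuous maps $x\mapsto n\cdot x$ on $K$ such that, for every $n$, some set in $V$ consists of numbers $m$ satisfying $(n+m)\cdot x=n\cdot(m\cdot x)$ for all $x$. Given an action, we write
\[n^{-1}O:=\{x\mid n\cdot x\in O\},\qquad N(x,O):=\{n\mid n\cdot x\in O\},\]
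and define the \emph{limit set} of $x$ by
\[D_V(x):=\bigcap\{O\mid N(x,O)\in V\}.\]
\end{definition}

By compactness, $D_V(x)$ is non-empty, and $D_V(x)\subseteq O$ if and only if $N(x,O)\in V$. Equivalently, $O$ meets $D_V(x)$ if and only if $N(x,O)$ is $V$-positive. Enlarging $V$ shrinks $D_V(x)$.

\begin{lemma}[\ACA]\label{transitive}
If $D_V(x)\subseteq O$ then $\{n\mid n\cdot D_V(x)\subseteq O\}\in V$. Consequently $y\in D_V(x)$ implies $D_V(y)\subseteq D_V(x)$.
\end{lemma}
\begin{proof}
For each $n$, the sets $N(x,O)-n$ and $N(x,n^{-1}O)$ agree on a member of $V$. So $N(x,O)-n\in V$ exactly when $n\cdot D_V(x)\subseteq O$, and the first claim holds because $V$ is a semigroup. If $y\in D_V(x)$, it follows that $N(y,O)\in V$ for every $O\supseteq D_V(x)$, which gives the second claim.
\end{proof}

From here to the end of Section \ref{sec:borel}, $K$ is the space of sequences $x=\{x_i\}$ of subsets of $\N$, and the action is the shift $(n\cdot x)_i:=x_i-n$. We fix the sequence $\{A_i\}$ to be decided, and call it $c$ when we regard it as a point of $K$.

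\begin{definition}
A point $z$ is a \emph{solution} for $V$ if $N(c,O)\cap N(z,O)$ is $V$-positive for every $O\ni z$.
\end{definition}

A solution for $V$ is also a solution for any semigroup contained in $V$.

\begin{lemma}[\ACA]\label{solution}
If a semigroup $U$ has a solution $z$, there is a $W$ such that $U[W]$ is a semigroup deciding every $A_i$.
\end{lemma}
\begin{proof}
Let $W$ list the sets $W_O:=N(c,O)\cap N(z,O)$ for $O\ni z$. These are positive and closed under finite intersections, so $\emptyset\notin U[W]$. If $n\in W_O$ then $z\in n^{-1}O$ and $W_O-n=W_{n^{-1}O}$, so Lemma \ref{generators} applies. Finally $A_i=N(c,O)$ for $O=\{x\mid 0\in x_i\}$, and $z$ belongs to $O$ or to its complement.
\end{proof}

The next lemma gives the two steps of Ellis's argument.

\begin{lemma}[\ACA]\label{steps}
Let $V$ be a semigroup and $y\in K$.
\begin{enumerate}
\item Suppose $y\in D_V(c)$, and let $W$ list the sets $N(c,O)$ for $O\supseteq D_V(y)$. Then $V[W]$ is a semigroup and $D_{V[W]}(c)\subseteq D_V(y)$.
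\item Suppose $y\in D_V(y)$, and let $W$ list the sets $N(y,O)$ for $O\ni y$. Then $V[W]$ is a semigroup. If $y\in O$ and $N(c,O)\cap N(y,O)$ is not $V$-positive, then $D_{V[W]}(c)$ is disjoint from $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the listed sets are closed under finite intersections. They are also positive; in (1) this is because $D_V(y)$ is a non-empty subset of $D_V(c)$. So $\emptyset\notin V[W]$.

In (1), $N(c,O)-n=N(c,n^{-1}O)$ is on the list whenever $n\cdot D_V(y)\subseteq O$, and by Lemma \ref{transitive} these $n$ form a member of $V$. In (2), $N(y,O)-n$ is on the list whenever $n\in N(y,O)$. So $V[W]$ is a semigroup by Lemma \ref{generators}. The claims about $D_{V[W]}(c)$ follow from the definition of $V[W]$.
\end{proof}

\section{$F_\sigma$ Semigroups}\label{sec:fsigma}
For $F_\sigma$ semigroups we arrange that each requirement on a solution is met after finitely many steps. The bound comes from eliminating colors one at a time, an idea taken from Towsner's simplification \cite{towsner12} of Hindman's original proof.

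If $V$ is $F_\sigma$, we write $V=\bigcup_kV_k$ with each $V_k$ closed. Fix an enumeration of the coordinates of $K$. The first $m$ of them partition $K$ into $2^m$ \emph{$m$-cells}, and $B_m(z)$ denotes the one containing $z$.

\begin{definition}
A clopen set $O$ is \emph{good} for $V$ if $D_V(y)\subseteq O$ for some $y\in D_V(c)$. We call such a $y$ a \emph{witness}.
\end{definition}

For $F_\sigma$ semigroups goodness is arithmetical, since it says that one of the closed sets
\[\{y\in D_V(c)\mid N(y,O)\in V_k\}\]
is non-empty. Taking the least such $k$ and the leftmost point, we can also find a witness arithmetically. The whole space is good. By compactness, an open set which includes $D_V(y)$ for some $y\in D_V(c)$ has a good subset.

\begin{lemma}[\ACA]\label{dichotomy}
Let $V$ be an $F_\sigma$ semigroup and $C\subseteq K$ a closed set. Either some good set is disjoint from $C$, or there is a $z\in C\cap D_V(c)$ with $z\in D_V(z)$. In the second case $z$ is given by a fixed arithmetical operator applied to $c$ and the codes for $V$ and $C$.
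\end{lemma}
\begin{proof}
Define open sets
\[G_{m,k}:=\{z\mid N(z,B_m(z))^c\notin V_k\}.\]
A point satisfies $z\in D_V(z)$ exactly when it lies in every $G_{m,k}$.

We claim that if $O$ is good then $O\cap G_{m,k}$ has a good subset. Let $\Gamma$ be a union of as few $m$-cells as possible such that $O\cap\Gamma$ is good, and let $y$ be a witness. Suppose $z\in D_V(y)\setminus G_{m,k}$. By Lemma \ref{transitive}, $z\in D_V(c)$ and $D_V(z)\subseteq O\cap\Gamma$. Also $D_V(z)$ misses $B_m(z)$, which is one of the cells of $\Gamma$. This contradicts the choice of $\Gamma$. So $D_V(y)\subseteq O\cap G_{m,k}$, and the claim follows.

Always choosing the least suitable code, we obtain a decreasing sequence of good sets $O_0\supseteq O_1\supseteq\cdots$ such that each $G_{m,k}$ includes one of them. This sequence is computable from the set of good codes and the relation $O\subseteq G_{m,k}$.

Now assume that no good set is disjoint from $C$. If $y$ is a witness for $O_j$, then $D_V(y)$ meets $C$, since otherwise $K\setminus C$ would have a good subset. Hence $O_j\cap C\cap D_V(c)\neq\emptyset$ for every $j$. Take $z$ to be the leftmost point of the intersection of these sets.
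\end{proof}

\begin{proof}[Proof of Theorem \ref{fsigma}]
Define closed sets
\[C_{m,k}:=\{z\mid (N(c,B_m(z))\cap N(z,B_m(z)))^c\in U_k\}.\]
A point which lies in none of them is a solution for $U$. We construct an increasing sequence of semigroups $V^s=U[W^s]$ with $V^0=U$. Assign a pair $(m,k)$ to each stage, so that each pair is used infinitely often. At stage $s$, apply Lemma \ref{dichotomy} to $V^s$ and $C_{m,k}$.

If some good set is disjoint from $C_{m,k}$, take the least one and apply Lemma \ref{steps}(1) to its witness. This gives $V^{s+1}$ with $D_{V^{s+1}}(c)\cap C_{m,k}=\emptyset$.

Otherwise we have $z\in C_{m,k}\cap D_{V^s}(c)$ with $z\in D_{V^s}(z)$, and we apply Lemma \ref{steps}(2) to $z$. Then $D_{V^{s+1}}(c)$ misses the cell $B_m(z)$, which $D_{V^s}(c)$ meets.

The passage from $(s,W^s)$ to $W^{s+1}$ is a single arithmetical operator, so \ACAp{} provides the whole sequence. By Lemma \ref{generators}, arithmetical induction shows that every $V^s$ is a semigroup.

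For a given pair $(m,k)$ the second case occurs at most $2^m$ times, so the first case eventually occurs. Any point of the non-empty closed set $\bigcap_sD_{V^s}(c)$ is therefore a solution for $U$, and Lemma \ref{solution} completes the proof.
\end{proof}

\section{Borel Semigroups}\label{sec:borel}
In general the set of points which are not solutions need not be $F_\sigma$, and we lose the bound on the number of steps. Instead we look for an extension of $U$ whose limit set cannot be shrunk by either step. The use of a leftmost path to obtain this kind of minimality follows \cite{marcone96,towsner13}.

\begin{lemma}[\ACA]\label{shrink}
If $V$ is a semigroup and $z\in D_V(c)$ is not a solution for $V$, there is a $W$ such that $V[W]$ is a semigroup and $z\notin D_{V[W]}(c)$. It is given by an arithmetical operator applied to $z$ and the parameters of $V$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{steps}(1) to $z$ if $z\notin D_V(z)$, and Lemma \ref{steps}(2) otherwise.
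\end{proof}

We use the following normal form. For any Borel relation $\theta(X)$ there are a closed relation $\Theta(X,\phi)$, with $\phi\in\N^\N$, and a Borel operator $\Psi$ such that
\[\Theta(X,\phi)\rightarrow\theta(X)\qquad\text{and}\qquad\theta(X)\rightarrow\Theta(X,\Psi(X)).\]
Here $\phi$ codes the iterated jump used to define $\theta$, together with Skolem functions for the arithmetical statement that it is this iterated jump and that $\theta$ holds. If $\theta$ is arithmetical, only the Skolem functions are needed, and $\Psi$ is arithmetical.

\begin{theorem}\label{upper}
\TLPP{} implies, over \ATR, that every Borel semigroup has a solution. \LPPf{} implies, over \ACA, that every arithmetical semigroup has a solution.
\end{theorem}
\begin{proof}
Let $U$ be the semigroup, and let $O_0,O_1,\ldots$ list the clopen sets. For $e\in\{0,1\}$, let $\theta(i,e,W^0,\ldots,W^i)$ say that:
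\begin{itemize}
\item the family $U[W^0,\ldots,W^i]$ obtained by adjoining all these sequences to $U$ is a semigroup, and
\item if $e=0$, then $N(c,O_i)^c$ belongs to it.
\end{itemize}
By Lemma \ref{generators}, $\theta$ is Borel. Let $\Theta$ and $\Psi$ give its normal form.

Let $T$ be a tree whose paths $\Lambda$ code the sequences of triples $(e_i,W^i,\phi^i)$ satisfying $\Theta(i,e_i,W^0,\ldots,W^i,\phi^i)$ for every $i$. We use a pairing function which is increasing in each argument, store $e_i$ in $\Lambda(\langle i,0\rangle)$, and store the rest of the $i$-th triple in the entries $\Lambda(\langle i,j\rangle)$ with $j>0$. Thus every entry before $e_i$ belongs to a triple with index less than $i$. The tree is ill-founded, since we may take every $e_i$ to be $1$ and every $W^i$ to be constantly $\N$.

Given a path $\Lambda$, let $V$ be the result of adjoining all the $W^i$ to $U$. It is the union of an increasing sequence of semigroups, and so is a semigroup. Let $z$ be the leftmost point of $D_V(c)$.

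Suppose $z$ is not a solution for $V$. Lemma \ref{shrink} gives a sequence $W^*$, which we take to include all the $W^i$, such that $U[W^*]$ is a semigroup and $z\notin D_{U[W^*]}(c)$. Let $i$ be least such that $z\in O_i$ and $N(c,O_i)^c\in U[W^*]$. Since $z\in D_V(c)$, the set $N(c,O_i)$ is $V$-positive, so $e_i=1$. Define $\Phi(\Lambda)$ by keeping the triples with index less than $i$, and making these changes:
\begin{itemize}
\item set $e_i:=0$, and $e_j:=1$ for $j>i$;
\item for $j\geq i$, set $W^j:=W^*$ and recompute $\phi^j$ using $\Psi$.
\end{itemize}
Then $\Phi(\Lambda)$ is a path through $T$ to the left of $\Lambda$. If $z$ is a solution for $V$, or $\Lambda$ is not a path, put $\Phi(\Lambda):=\Lambda$.

The operator $\Phi$ is Borel, and it is arithmetical if $U$ is. For the path given by the leftmost path principle for $\Phi$, the point $z$ must be a solution for $V$, and hence for $U$.
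\end{proof}

With Lemma \ref{solution}, this proves $(1)\Rightarrow(2)$ in Theorem \ref{main} and its arithmetical counterpart. The implication $(2)\Rightarrow(3)$ is immediate.

\section{A Reversal to \ATR}\label{sec:atr}
In both reversals we read the binary expansion of $n$ as a composition of maps on Cantor space. The filter $U_*$ makes the first map to be applied, the one given by the leading digit, both remote from the others and random.

Let $\Pr_l$ be the uniform probability measure on $I_l:=[2^l,2^{l+1})$. Then $X\in U_*$ if and only if, for every $m$,
\[\lim_{l\to\infty}\Pr\nolimits_l\{t\mid m+2^t\in X\}=1.\]
For $t\in I_l$, let $k=k(t)$ be the largest number with $4k^22^{k^2}\leq l$. If $k>0$, we use disjoint blocks of the last $l$ binary digits of $t$ to fill four tables:
\[\rho_t(\sigma)\in\{0,1\},\quad s_t(i,\sigma)\in\{0,1\},\quad h_t(i,\sigma)\in\{0,1\}^k,\quad r_t(i,\tau)\in\{0,1\}^k,\]
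where $i<k$, $\sigma\in\{0,1\}^k$ and $\tau\in\{0,1\}^{k\times k}$. Under $\Pr_l$ all the entries are independent and uniformly distributed, and $k$ tends to infinity with $l$. We put $k(0):=0$, and let $\rho_t$ be zero when $k(t)=0$. The last three tables are not needed until Section \ref{sec:lpp}.

\begin{definition}
A \emph{system} is a sequence of continuous maps $g_t:K\to K$ such that, for $t\in I_l$, $g_t$ depends only on $l$ and the tables $s_t,h_t,r_t$. If $n=2^{t_1}+\cdots+2^{t_q}$ with $t_1<\cdots<t_q$, we put
\[n\cdot x:=g_{t_1}\circ\cdots\circ g_{t_q}(x),\]
and $0\cdot x:=x$.
\end{definition}

If $n<2^j$ and $m\in 2^j\N$, then $(n+m)\cdot x=n\cdot(m\cdot x)$. So a system gives an action for any semigroup containing all the sets $2^j\N$. These sets can always be added.

\begin{lemma}[\ACA]\label{divisible}
If $V$ is a semigroup, so is $V[\{2^j\N\mid j\in\N\}]$.
\end{lemma}
\begin{proof}
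Fix $j$. Let $G$ be the set of residues modulo $2^j$ whose classes are $V$-positive, and let $X\in V$ be the union of these classes. For each $a\in G$ there is an $n\equiv a$ with $X-n\in V$. Being a union of classes, $X-n$ includes every positive class, so $G+a\subseteq G$. Thus $G$ is a non-empty subset of a finite group which is closed under addition, and so $0\in G$.

Hence each $2^j\N$ is positive. Since $2^j\N-n=2^j\N$ for $n\in2^j\N$, Lemma \ref{generators} applies.
\end{proof}

The next lemma is the reason that deciding a single set is enough.

\begin{lemma}[\ACA]\label{finite}
For every system and every $x^*\in K$ there is a set $A$ with the following property. If $V\supseteq U_*$ is a semigroup which contains every $2^j\N$ and decides $A$, then $D_V(x^*)$ is finite.
\end{lemma}
\begin{proof}
Write $\rho_t(x)$ for the value of $\rho_t$ on the first $k(t)$ coordinates of $x$. For $n=2^{t_1}+\cdots+2^{t_q}$ as above, define
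\[\chi(n,x):=\sum_{p=1}^q\rho_{t_p}\bigl(g_{t_{p+1}}\circ\cdots\circ g_{t_q}(x)\bigr)\pmod 2.\]
This is continuous in $x$, and whenever $n<2^j$ and $m\in2^j\N$,
\begin{equation}\label{cocycle}
\chi(n+m,x)=\chi(n,m\cdot x)+\chi(m,x).
\end{equation}
Let $A:=\{n\mid\chi(n,x^*)=1\}$. Given $V$, let $\tilde A$ be whichever of $A,A^c$ it contains, and put $E:=D_V(x^*)$.

Suppose $\tilde A-n\in V$, and take $j$ with $n<2^j$. By (\ref{cocycle}), $\chi(n,m\cdot x^*)=0$ for all $m\in\tilde A\cap(\tilde A-n)\cap2^j\N$. This set is in $V$, so $\chi(n,\cdot)$ vanishes on $E$. Therefore
\[Y:=\{n\mid\chi(n,x)=0\text{ for all }x\in E\}\in V.\]

Suppose $E$ contains distinct points $x^1,\ldots,x^J$, and fix $m$. For large $l$ and $t\in I_l$,
\[\chi(m+2^t,x^u)=\chi(m,g_t(x^u))+\rho_t(x^u).\]
The first term does not depend on the table $\rho_t$, and the second terms are $J$ different entries of that table. So $\Pr_l\{t\mid m+2^t\in Y\}\leq2^{-J}$ for large $l$. If this held for every $J$, we would have $Y^c\in U_*\subseteq V$, which is impossible. So the size of $E$ is bounded, and its points can be listed in a finite sequence.
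\end{proof}

For Theorem \ref{atr} we use a symbolic version of the iterated skew products from the theory of distal flows.

\begin{proof}[Proof of Theorem \ref{atr}]
Fix a set $P$ and a non-empty well-ordering $\alpha$. For $x\in\{0,1\}^{\alpha\times\N}$, write $x_\beta$ for the column at level $\beta$ and $x_{<\beta}$ for the join of the earlier columns. It suffices to find an $x$ with $x_\beta=(P\oplus x_{<\beta})'$ for all $\beta$.

Define $\Gamma$ by
\[\Gamma(x)_\beta:=x_\beta+(P\oplus x_{<\beta})',\]
where characteristic functions are added modulo $2$. Our aim is to solve $\Gamma(x)=\mathbf{0}$. Define $\Gamma_l$ in the same way, with the jump replaced by its enumeration up to stage $l$. Each $\Gamma_l$ is continuous, and $\Gamma_l(x)\to\Gamma(x)$ for every $x$.

Say that $(\beta,i)$ is a \emph{first difference} of $x$ and $y$ if $x_{<\beta}=y_{<\beta}$ and $x_\beta(i)\neq y_\beta(i)$. Any two distinct points have a first difference, and first differences are preserved by $\Gamma$ and by every $\Gamma_l$.

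Let $K:=\{0,1\}\times\{0,1\}^{\alpha\times\N}$. For $t\in I_l$ define
\[g_t(0,x):=(0,\Gamma_l(x)),\qquad g_t(1,x):=(0,\mathbf{0}),\]
and let $g_0:=g_1$. Put $p^0:=(1,\mathbf{0})$. The hypothesis, together with Lemmata \ref{divisible} and \ref{finite}, gives an arithmetical semigroup $V\supseteq U_*$, containing every $2^j\N$, for which $E:=D_V(p^0)$ is finite. The points of $E$ have first coordinate $0$, so we may list them without repetition as $p^u=(0,x^u)$ for $1\leq u\leq J$. Put $y^0:=\mathbf{0}$ and $y^u:=\Gamma(x^u)$. Then $g_t(p^u)\to(0,y^u)$ for all $0\leq u\leq J$.

The points $y^1,\ldots,y^J$ are distinct. Suppose none of them is $y^0$. For each pair $0\leq u<v\leq J$, choose a first difference of $y^u$ and $y^v$. For every $m$, the points $m\cdot(0,y^u)$ and $m\cdot(0,y^v)$ differ at that coordinate. By continuity, so do $(m+2^t)\cdot p^u$ and $(m+2^t)\cdot p^v$ for all large $t$. Hence the set of $n$ such that $n\cdot p^u$ and $n\cdot p^v$ differ at that coordinate belongs to $U_*$.

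Choose clopen neighborhoods $O_1,\ldots,O_J$ of the points of $E$, on each of which all the chosen coordinates are constant. By Lemma \ref{transitive}, $D_V(p^u)\subseteq E$, so $N(p^u,O_1\cup\cdots\cup O_J)\in V$ for all $0\leq u\leq J$. Intersecting these finitely many members of $V$, we find an $n$ such that the $J+1$ points $n\cdot p^u$ lie in $O_1\cup\cdots\cup O_J$, with no two in the same $O_v$. This is a contradiction, so $\Gamma(x^u)=\mathbf{0}$ for some $u$.
\end{proof}

\section{A Reversal to the Leftmost Path Principle}\label{sec:lpp}
The remaining implication comes from the following theorem. In this section $K=(\{0,1\}^\N)^\N$.

\begin{theorem}[\ACA]\label{witness}
Let $Q_i\subseteq\{0,1\}^\N$ be uniformly arithmetical sets, and let $f:K\to K$ be an arithmetical operator. There are an arithmetical semigroup $U$ and a set $A$ such that, if some arithmetical semigroup $V\supseteq U$ decides $A$, then there is an $x\in K$ satisfying
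\[\forall i\,\bigl(f(x)_i\in Q_i\rightarrow x_i\in Q_i\bigr).\]
The same holds in \ATR{} with ``Borel'' in place of ``arithmetical''.
\end{theorem}

The semigroup will act by preserving each column $x_i$ which lies in $Q_i$, and replacing any other column by $f(x)_i$ when that is an improvement. A point in its own limit set then has the required property. The difficulty is that these instructions are indexed by reals, so the filter they generate is on its face only $\Sigma^1_1$. We will see that, after adding $U_*$, a set belongs to the filter only for reasons computable from that set.

We first define the system. Fix $t$ and put $k=k(t)$. For $i<k$, $z\in\{0,1\}^\N$ and $x\in K$, we write $s_t(i,z)$, $h_t(i,z)$ and $r_t(i,x)$ for the table entries at $z\uh k$ and $x\uh(k\times k)$. We make one exception: $s_t(i,z):=0$ if $z\uh k=0^{k-1}1$. We also put $s_t(i,z):=0$ for $i\geq k$. For given $i$ and $z$, neither rule applies once $t$ is large.

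Let $z^{+k}$ be $z$ with its first $k$ bits deleted. Padding finite strings with zeros and adding modulo $2$, define
\[g_t(x)_i:=\begin{cases}
h_t(i,x_i)+x_i^{+k}&\text{if }i<k\text{ and }s_t(i,x_i)=0,\\
r_t(i,x)+x_i^{+k}&\text{if }i<k\text{ and }s_t(i,x_i)=1,\\
x_i&\text{if }i\geq k.
\end{cases}\]
For a finite string $\sigma$, put $[\sigma]_i:=\{x\mid\sigma\subset x_i\}$.

\begin{lemma}[\ACA]\label{steer}
For all $m,i,\sigma$ there is a string $\sigma'$ with $m\cdot[\sigma']_i\subseteq[\sigma]_i$.
\end{lemma}
\begin{proof}
By induction on the number of binary digits of $m$, it suffices to treat a single $g_t$. If $i\geq k$, take $\sigma':=\sigma$. Otherwise let $\sigma'$ be $0^{k-1}1$ followed by the first $|\sigma|$ bits of $\sigma+h_t(i,0^{k-1}1)$.
\end{proof}

For $n>0$, let $\mu(n)$ be the largest $t$ with $2^t\leq n$.

\begin{definition}
A \emph{constraint} is an expression of one of the following three kinds, denoting the indicated set of positive integers:
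\begin{align*}
S(i,z,b)&:=\{n\mid s_{\mu(n)}(i,z)=b\},\\
H(i,z,\sigma)&:=\{n\mid s_{\mu(n)}(i,z)=1\text{, or }n\cdot x\in[\sigma]_i\text{ for all $x$ with }x_i=z\},\\
R(i,x,\sigma)&:=\{n\mid s_{\mu(n)}(i,x_i)=0\text{, or }n\cdot x\in[\sigma]_i\}.
\end{align*}
Its \emph{real} is its middle argument, its \emph{key} consists of its letter, $i$ and its real, and its \emph{shape} consists of everything except its real. The \emph{valid} constraints are:
\begin{itemize}
\item $S(i,z,0)$ for $z\in Q_i$, and $S(i,z,1)$ for $z\notin Q_i$;
\item $H(i,z,\sigma)$ for $z\in Q_i$ and $\sigma\subset z$;
\item $R(i,x,\sigma)$ for $f(x)_i\in Q_i$ and $\sigma\subset f(x)_i$.
\end{itemize}
A \emph{condition} is a finite list $\bar a$ of constraints with distinct keys, and $\bigcap\bar a$ is the intersection of the sets they denote.
\end{definition}

Whether $n$ satisfies a constraint can be computed from $n$, the shape, and a finite part of the real. Of two valid constraints with the same key, one is included in the other.

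The three kinds of key name the table entries $s_t(i,z)$, $h_t(i,z)$ and $r_t(i,x)$ respectively. For large $l$, finitely many distinct keys name distinct entries, which are therefore independent under $\Pr_l$.

\begin{lemma}[\ACA]\label{independent}
For every $m$ and every shape there is an $\eta>0$ with the following property. If $a$ is any constraint of that shape, valid or not, then for all large $l$ there is an event of $\Pr_l$-probability at least $\eta$ which depends only on the entry named by the key of $a$, and which implies $m+2^t\in a$.
\end{lemma}
\begin{proof}
Once $2^t>m$, we have $\mu(m+2^t)=t$ and $(m+2^t)\cdot x=m\cdot g_t(x)$. For $S(i,z,b)$ take the event $s_t(i,z)=b$, which has probability $1/2$ for large $l$.

For the other two kinds, choose $\sigma'$ by Lemma \ref{steer}. For $H(i,z,\sigma)$ take the event that $h_t(i,z)+z^{+k}$ begins with $\sigma'$, and for $R(i,x,\sigma)$ take the event that $r_t(i,x)+x_i^{+k}$ begins with $\sigma'$. Each has probability $2^{-|\sigma'|}$ for large $l$. Each implies $m+2^t\in a$, whatever the value of the relevant entry of $s_t$.
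\end{proof}

Say that a number $j$ and a condition $\bar a$ \emph{support} $X$ if
\[X\cup\Bigl(2^j\N\cap\bigcap\bar a\Bigr)^c\in U_*.\]

\begin{lemma}[\ACA]\label{support}
If $j$ and $\bar a$ support $X$, then $j$ and some sublist of $\bar a$ whose reals are computable from $X$ support $X$.
\end{lemma}
\begin{proof}
For a list $\bar b$ of constraints, put
\[d(m,l,\bar b):=\Pr\nolimits_l\Bigl\{t\Bigm| m+2^t\in\Bigl(2^j\N\cap\bigcap\bar b\Bigr)\setminus X\Bigr\}.\]
The hypothesis says that $\lim_ld(m,l,\bar a)=0$ for every $m$. Passing to a shortest sublist with this property, we may assume that no proper sublist of $\bar a=\langle a_1,\ldots,a_p\rangle$ has it. We may also assume $p>0$.

For each $F\subsetneq\{1,\ldots,p\}$, let $\bar a_F$ be the corresponding sublist, and choose $m_F$ with $\limsup_ld(m_F,l,\bar a_F)>0$. Let $\epsilon>0$ be a rational smaller than all these upper limits. Let $\eta\in(0,1)$ satisfy Lemma \ref{independent} for every $m_F$ and every shape in $\bar a$. Choose $J$ with $(1-\eta^p)^J<\epsilon/2$. Finally choose $l_0$ so that the inequalities
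\begin{equation}\label{small}
d(m_F,l,\bar b)\leq\frac{\epsilon}{2J}\qquad\text{for all $F$ and all $l\geq l_0$}
\end{equation}
hold for $\bar b=\bar a$.

Identify a list $\bar b$ having the same shapes as $\bar a$ with its tuple of reals. The lists satisfying (\ref{small}) are then the paths through an $X$-computable binary tree. An isolated path through such a tree is computable from $X$, so it suffices to show that $\bar a$ is isolated.

Suppose instead that $\bar b^1,\bar b^2,\ldots$ satisfy (\ref{small}), differ from $\bar a$, and converge to $\bar a$. By passing to a subsequence, we may assume that $F:=\{q\mid b^u_q=a_q\}$ does not depend on $u$. It is a proper subset of $\{1,\ldots,p\}$. For $q\notin F$ the real of $b^u_q$ converges to that of $a_q$ without being equal to it, and the keys of $a_1,\ldots,a_p$ are distinct. So, passing to a further subsequence, we may assume that the constraints $b^u_q$ with $u\leq J$ and $q\notin F$ have pairwise distinct keys.

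By Lemma \ref{independent}, for large $l$ and with probability at least $1-(1-\eta^p)^J$, there is a $u\leq J$ such that $m_F+2^t\in b^u_q$ for all $q\notin F$. If in addition $m_F+2^t\in\bigcap\bar a_F$, then $m_F+2^t\in\bigcap\bar b^u$. Hence, for all large $l$,
\[d(m_F,l,\bar a_F)\leq\sum_{u=1}^Jd(m_F,l,\bar b^u)+(1-\eta^p)^J<\epsilon,\]
contradicting the choice of $\epsilon$.
\end{proof}

Define $U$ to be the family of sets $X$ which are supported by some $j$ and some condition consisting of valid constraints whose reals are computable from $X$. Since we can quantify over indices, $U$ is arithmetical, or Borel if the $Q_i$ and $f$ are only Borel. By Lemma \ref{support}, dropping the requirement of computability gives the same family.

\begin{lemma}[\ACA]\label{issemigroup}
$U$ is a semigroup which includes $U_*$ and contains every $2^j\N$ and every valid constraint.
\end{lemma}
\begin{proof}
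We use the description of $U$ without the requirement of computability. It shows that $U$ contains the sets listed and is closed under supersets. It is closed under intersections because two valid conditions can be merged, keeping the smaller constraint whenever a key is repeated.

For any $j$ and any condition $\bar a$, Lemma \ref{independent} with $m=0$ shows that
\[\Pr\nolimits_l\Bigl\{t\Bigm|2^t\in2^j\N\cap\bigcap\bar a\Bigr\}\]
is eventually bounded away from $0$. So $\emptyset\notin U$, and $U$ is a filter.

As in Lemma \ref{generators}, it remains to check that $\{n\mid a-n\in U\}\in U$ for each valid constraint $a$; the corresponding fact for the members of $U_*$ and the sets $2^j\N$ is clear. Given $n$, take $j$ with $n<2^j$. For positive $m\in2^j\N$ we have $\mu(n+m)=\mu(m)$ and $(n+m)\cdot y=n\cdot(m\cdot y)$ for all $y$.

If $a=S(i,z,b)$, it follows that $a-n\supseteq a\cap2^j\N$, so $a-n\in U$ for every $n$.

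Otherwise $a$ is $H(i,z,\sigma)$ or $R(i,x,\sigma)$, and in the latter case we put $z:=f(x)_i$. Either way $z\in Q_i$ and $\sigma\subset z$, so
\[Y:=S(i,z,0)\cap H(i,z,\sigma)\in U.\]
Let $n\in Y$. Then $n\cdot y\in[\sigma]_i$ whenever $y_i=z$, so by compactness $n\cdot[\sigma']_i\subseteq[\sigma]_i$ for some $\sigma'\subset z$. Let $a'$ be the result of replacing $\sigma$ by $\sigma'$ in $a$. Then $a'$ is valid, and $a-n\supseteq a'\cap2^j\N$. So $a-n\in U$ for all $n\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witness}]
Take $U$ as above, fix any $x^*\in K$, and let $A$ be given by Lemma \ref{finite}. If $V\supseteq U$ is a semigroup deciding $A$, then $E:=D_V(x^*)$ is finite. By Lemma \ref{transitive}, $D_V(y)\subseteq E$ for all $y\in E$. Choose $y\in E$ with $D_V(y)$ as small as possible, and choose $x\in D_V(y)$. Then $D_V(x)=D_V(y)$, so $x\in D_V(x)$.

Suppose $f(x)_i\in Q_i$ but $x_i\notin Q_i$. For every $\sigma\subset f(x)_i$, the constraints $S(i,x_i,1)$ and $R(i,x,\sigma)$ are valid, and their intersection is included in $N(x,[\sigma]_i)$. So $x\in D_V(x)\subseteq[\sigma]_i$. It follows that $x_i=f(x)_i\in Q_i$, a contradiction.
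\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove $(3)\Rightarrow(1)$ and its arithmetical counterpart. Let $T$ be a tree with a path $\Lambda_0$, and let $\Phi$ be a Borel operator. Index the columns of points of $K$ by finite sequences $\tau\in\N^{<\N}$, and let $Q_\tau$ be the set of graphs of paths through $T$ which extend $\tau$.

For $x\in K$, let $T_x$ consist of the initial segments of $\Lambda_0$ together with the initial segments of every path through $T$ whose graph is a column of $x$. This is a non-empty subtree of $T$ without dead ends. Its leftmost path $\Lambda_x$ is therefore arithmetical in $x$, $T$ and $\Lambda_0$.

Among the paths through $T$ which extend $\tau$ and are computable from $\Phi(\Lambda_x)$, let $f(x)_\tau$ be the graph of the one with the least index. If there is no such path, let $f(x)_\tau$ be empty. The operator $f$ is Borel, and it is arithmetical if $\Phi$ is.

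By (3) and Theorem \ref{witness}, there is an $x$ such that $f(x)_\tau\in Q_\tau$ implies $x_\tau\in Q_\tau$ for every $\tau$. Let $\Lambda$ be any path through $T$ computable from $\Phi(\Lambda_x)$. For each $\tau\subset\Lambda$ we have $f(x)_\tau\in Q_\tau$, hence $x_\tau\in Q_\tau$, and hence $\tau\in T_x$. So $\Lambda$ is a path through $T_x$, and it does not lie to the left of $\Lambda_x$. This proves the leftmost path principle for $\Phi$.

If $\Phi$ is arithmetical, the argument takes place in \ACA{} and uses only the extension of one arithmetical semigroup to decide one set.
\end{proof}

\end{document}
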